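\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\cC{{\mathcal{C}}}
\newcommand\cF{{\mathcal{F}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cR{{\mathcal{R}}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\bk{\mathbf{k}}
\newcommand\bc{\mathbf{c}}
\newcommand\bL{\mathbf{L}}
\newcommand\NF{\tilde{N}^*\cF}
\newcommand\jD{\langle D\rangle}
\newcommand\ad{\operatorname{ad}}
\newcommand\Op{\operatorname{Op}}
\newcommand\WF{\operatorname{WF}}
\newcommand\ord{\operatorname{ord}}
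\newcommand\diag{\operatorname{diag}}
\allowdisplaybreaks

\begin{document}
\title[A sharp Egorov theorem on foliated manifolds]{A sharp Egorov theorem
for transversally elliptic operators on foliated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a first order self-adjoint transversally elliptic operator on a
compact foliated manifold. We show that Egorov's theorem holds for
$(D^2+I)^{1/2}$ and all transverse pseudodifferential operators if and only if
the principal symbol of $D^2$, restricted to the conormal bundle of the
foliation, is scalar and holonomy invariant. Nothing is required off the
conormal bundle, and the classical evolution is in general a symmetric
hyperbolic system on the holonomy groupoid rather than a parallel transport.
For arbitrary $D$, a commutator condition characterizes the individual
operators that obey the theorem, provided that their symbols avoid a closed
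nowhere dense set; this proviso cannot be dropped. We also give a sharp
Sobolev estimate for the remainder, which need not be smoothing even for a
transverse Dirac operator.
\end{abstract}
\maketitle

\section*{Introduction}
Egorov's theorem \cite{egorov} says that conjugation by the wave group of a
positive first order elliptic operator preserves pseudodifferential operators
and moves their principal symbols along the bicharacteristic flow. It remains
true for operators on vector bundles if the Hamiltonian has a scalar principal
symbol. The subprincipal symbol then supplies a parallel transport along the
flow, as explained by Jakobson and Strohmaier \cite{JS}. If the principal
symbol is a matrix with eigenvalues of constant multiplicity, the theorem holds
only for observables that are block diagonal to all orders. This goes back to
Cordes \cite{Cordes}; see \cite{BG,PST,Assal} for semiclassical versions.

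On a compact foliated manifold $(M,\cF)$ the observables are the transverse
pseudodifferential operators $K\in\Psi^{m,-\infty}(M,\cF,E)$ of Kordyukov
\cite{K97}, whose symbols live on a groupoid over the conormal bundle $N^*\cF$.
Let $D\in\Psi^1(M,E)$ be formally self-adjoint and transversally elliptic, and
put
\[
\jD=(D^2+I)^{1/2},\qquad \Phi_t(K)=e^{it\jD}Ke^{-it\jD}.
\]
Suppose that the principal symbol of $D^2$ is scalar on all of $T^*M$ and
holonomy invariant on $N^*\cF$. Kordyukov \cite{K05,K07} proved that
$\Phi_t(K)$ is then a transverse pseudodifferential operator, up to a remainder
that is of trace class after multiplication by any powers of $\jD$. In
\cite[Theorem 6.1]{K07} its symbol is identified with a parallel transport of
the symbol of $K$; see also the survey \cite{K09}. To our knowledge this is the
most general result available for foliations.

The purpose of this paper is to find the exact range of validity of that
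theorem. We obtain three results.

The first (Theorem~\ref{t:main}) is that the conclusion holds for all $K$
\emph{if and only if} the restriction to $N^*\cF$ of the principal symbol of
$D^2$ is scalar and holonomy invariant. Thus the eigenvalues of the symbol may
split in any way off $N^*\cF$. For instance, one may add any self-adjoint first
order leafwise differential operator to a transverse Dirac operator. Symbols
then spread along the leaves according to a symmetric hyperbolic system. The
necessity holds in a strong form. If the condition fails, there is a $K$ such
that $\Phi_t(K)$ lies outside the norm closure of the transverse algebra for all
but countably many $t$.

The second (Theorem~\ref{t:individual}) concerns a single observable and an
arbitrary $D$, with neither a scalar symbol nor holonomy invariance. We assume
here that the holonomy groupoid is Hausdorff. If Egorov's theorem holds for
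$K$, then the $n$-fold commutator of $D^2$ with $K$ has order at most $m+n$ for
every $n$. The converse holds, on an explicit time interval, if the symbol of
$K$ is supported in a certain open dense set. It holds for all $K$ and all times
under a spectral condition. That condition is satisfied when the eigenvalues on
$N^*\cF$ have constant multiplicities and are either holonomy invariant or real
analytic. One would like the converse to hold with no restriction, but this is
false (Example~\ref{x:crossing}). In the remaining cases we only reduce the
question to the solvability of an equation for complete symbols.

The third (Theorem~\ref{t:remainder}) concerns the remainder, which in
\cite{K05,K07} is regular only with respect to powers of $D$. We show that it
also gains $s$ Sobolev derivatives in all directions, on both sides, for every
$s$ below a positive threshold $s_*$ determined by the growth of $e^{itD}$. If
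$s_*=\infty$, the transverse algebra is exactly invariant. Exact invariance in
general was asserted in the early preprint \cite{K97b}, though not in the
published papers. Example~\ref{x:anosov} shows that it can fail, and that $s_*$
cannot be increased.

We follow \cite{K05} in replacing $\jD$ by an elliptic operator. The correction
of observables order by order, and the almost invariant projections of
Section~\ref{s:transport}, come from the theory of systems \cite{Cordes,PST,BG}.
For the foliation by points and constant multiplicities,
Theorem~\ref{t:individual} is essentially contained in those works. The
spreading along leaves is an analogue for observables of involutive conical
refraction \cite{MU}. Finite propagation speed was used for foliation algebras
by Roe \cite{Roe}, and the commutator condition is modelled on the regularity
condition of Connes and Moscovici \cite{CM}.

\section{Transverse operators and their complete symbols}\label{s:calculus}
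Let $M$ be a closed connected manifold, $\cF$ a foliation of dimension $p\ge0$
and codimension $q\ge1$, and $E$ a Hermitian vector bundle. Operators act on
$E$-valued half-densities, all symbols are classical, and all trivializations
of $E$ are unitary. We write $C^\infty$, $L^2$, $H^s$, $\Psi^m$ for the usual
spaces attached to $(M,E)$, and $D_x=-i\partial_x$. We first recall the
calculus of \cite{K97}; see also \cite[Sections 1, 2, 4]{K07}.

In a foliated chart $(x,y)$ the plaques are the sets $y=\mathrm{const}$, and
$N^*\cF$ is given by $\xi=0$ in the coordinates $(x,y,\xi,\eta)$ on $T^*M$. The
manifold $\NF=N^*\cF\setminus0$ carries the foliation $\cF_N$ with plaques
$(y,\eta)=\mathrm{const}$. The \emph{transverse principal symbol} of an operator
in $\Psi^m$ is the restriction of its principal symbol to $\NF$. The operator is
\emph{transversally elliptic} if this restriction is invertible. A function on
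$\NF$ is \emph{holonomy invariant} if it is constant on the leaves of $\cF_N$.

Let $G$ be the holonomy groupoid of $\cF$, with range and source maps $r,s$, and
let $G_{\cF_N}=\{(\gamma,\nu)\in G\times\NF:\nu\in N^*_{r(\gamma)}\cF\}$. Two
foliated charts $(x,y)$ and $(x',y')$ are \emph{compatible} if points with $y=y'$
are joined by leafwise paths whose holonomy is the identity in these
coordinates. Such a pair gives a chart $(x,x',y)$ on $G$ and a chart
$(x,x',y,\eta)$ on $G_{\cF_N}$. In the latter, the range and source maps of
$G_{\cF_N}$ are $r_N=(x,y,\eta)$ and $s_N=(x',y,\eta)$. When a function $b$ on
$T^*M$ appears in a formula on $G_{\cF_N}$, we write $b$ for its value at $r_N$
and $b'$ for its value at $s_N$.

An \emph{elementary operator} of order $m$ has a compactly supported kernel in a
pair of compatible charts and is given there by
\[
Ku(x,y)=(2\pi)^{-q}\int e^{i(y-y')\eta}k(x,x',y,\eta)u(x',y')\,dx'dy'd\eta,
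\]
where $k$ is a matrix symbol of order $m$ in $\eta$. The class
$\Psi^{m,-\infty}=\Psi^{m,-\infty}(M,\cF,E)$ consists of the finite sums of
elementary operators and smoothing operators. It is closed under adjoints, and
its elements map $H^s$ to $H^{s-m}$. If $B\in\Psi^l$ has the local symbol $b$,
then $BK,KB\in\Psi^{m+l,-\infty}$, with local symbols
\begin{equation}\label{e:compose}
\begin{aligned}
k_{BK}&\sim\sum_{\alpha,\beta}\frac1{\alpha!\beta!}\,
\partial_\xi^\alpha\partial_\eta^\beta b\cdot D_x^\alpha D_y^\beta k,\\
k_{KB}&\sim\sum_{\alpha,\beta}\frac1{\alpha!\beta!}\,(-D_{x'})^\alpha
\bigl(\partial_\eta^\beta k\cdot(\partial_\xi^\alpha D_y^\beta b)'\bigr).
\end{aligned}
\end{equation}
We call $B$ \emph{negligible} if its microsupport misses $\NF$. In that case
$BK$ and $KB$ are smoothing. A family $K(t)\in\Psi^{m,-\infty}$ is
\emph{smooth} if, locally in $t$, it is a finite sum of elementary and smoothing
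operators whose symbols and kernels depend smoothly on $t$.

Let $\Sigma=G_{\cF_N}/\RR_+$. The pair $(r_N,s_N)$ immerses $\Sigma$ in
$S^*M\times S^*M$. We fix a Riemannian metric on $S^*M$ and give $\Sigma$ the
induced metric.

\begin{lem}\label{l:complete}
Suppose that a connected component $Z$ of $\NF$ carries a smooth, positive,
holonomy invariant function $\lambda$, homogeneous of degree one. Then $\cF$ is
Riemannian, $G$ is Hausdorff, and $\Sigma$ is complete.
\end{lem}

\begin{proof}
For $v\in T_zM/T_z\cF$, let $|v|^2$ be the mean of $\langle\nu,v\rangle^2$ over
the set $\{\nu\in Z\cap N^*_z\cF:\lambda(\nu)\le1\}$ with respect to Lebesgue
measure. This is a smooth holonomy invariant metric, so $\cF$ is Riemannian. We
use two standard properties of Riemannian foliations on closed manifolds
\cite{Molino,Wink}. The groupoid $G$ is Hausdorff. For a bundle-like metric, the
holonomy of every $\gamma\in G$ is defined on a normal disc at $s(\gamma)$ of
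radius independent of $\gamma$, where it equals
$\exp\circ\,dh_\gamma\circ\exp^{-1}$; here $dh_\gamma$ is the linear holonomy.

Hence there is an $\varepsilon>0$ such that each $\gamma$ lies in a chart of $G$
defined by compatible charts containing the closed $\varepsilon$-balls about
$r(\gamma)$ and $s(\gamma)$. The elements of this chart with range and source in
these balls form a compact set. In the metric induced by $(r,s)$, a path of
length less than $\varepsilon$ starting at $\gamma$ cannot leave this set. So $G$
is complete. The projection $\Sigma\to G$ is proper and Lipschitz, so $\Sigma$ is
complete too.
\end{proof}

From here to the end of Section~\ref{s:transport}, $G$ is assumed Hausdorff. Let
$S^m$ be the space of smooth sections of the bundle
\[
\mathcal{V}=\operatorname{Hom}(s_N^*E,r_N^*E)\otimes|T\cG_N|^{1/2}
\]
over $G_{\cF_N}$ that are homogeneous of degree $m$ and compactly supported in
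$\Sigma$. Here $|T\cG_N|^{1/2}$ is the bundle of half-densities in $(x,x')$. The
leading terms of the local symbols define the principal symbol
$\sigma:\Psi^{m,-\infty}\to S^m$ \cite{K97}.

Fix a locally finite partition of unity $\{\chi_\alpha\}$ on $G$ subordinate to
charts as above. For $k\in S^m$, let $\Op(k)$ be the sum of elementary operators
with the symbols $\chi_\alpha k$, cut off near $\eta=0$. Under a change of
compatible charts, the homogeneous components of a local symbol transform by
differential operators, by the usual stationary phase expansion. Therefore each
$K\in\Psi^{m,-\infty}$ has an expansion
\[
K\sim\sum_{j\ge0}\Op(k_{m-j}),\qquad k_{m-j}\in S^{m-j},
\]
with all $k_{m-j}$ supported in one compact subset of $\Sigma$. The expansion is
unique because $\sigma$ is well defined. We call the formal sum
$\bk=\sum k_{m-j}$ the \emph{complete symbol} of $K$. Its \emph{order} $\ord\bk$
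is the degree of its first nonzero term, and its support is denoted by
$\WF(K)\subset\Sigma$. By Borel summation, every such formal sum is the complete
symbol of an operator, unique modulo $\Psi^{-\infty}$. The same statements hold
for smooth families. For families of complete symbols we always require the
supports to stay in a compact set locally in $t$.

\section{Admissible symbols}\label{s:admissible}
In this section and the next, $P\in\Psi^1$ is any formally self-adjoint operator,
with local symbol $p_1+p_0+\cdots$ and transverse principal symbol $a$. By
\eqref{e:compose}, the map $K\mapsto i[P,K]$ acts on complete symbols as a formal
series
\[
\bL=i\ad_a+L_0+L_{-1}+\cdots,\qquad \ad_ak=ak-ka',
\]
where $L_{-j}$ is a differential operator on $G_{\cF_N}$ that lowers the degree
of homogeneity by $j$. The bundle endomorphism $\ad_a$ raises the degree by one.
It is self-adjoint for the Hilbert--Schmidt metric on $\mathcal V$.

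Let $\Omega\subset\Sigma$ be the set of points near which $\ad_a$ has constant
rank. It is open, and it is dense because the rank is bounded and lower
semicontinuous. Over $\Omega$ the kernel $\cC$ of $\ad_a$ is a smooth bundle. Let
$\Theta$ be the orthogonal projection onto $\cC$. Then $\Theta\ad_a=0$, and
$\ad_a$ is invertible on $\cC^\perp$.

\begin{defn}
A complete symbol $\bk$ is \emph{admissible} if
$\sup_n\ord\bL^n\bk<\infty$.
\end{defn}

\begin{lem}\label{l:leading}
If $\bk\ne0$ is admissible, then its leading term is annihilated by $\ad_a$, and
$\ord\bL^n\bk\le\ord\bk$ for all $n$.
\end{lem}

\begin{proof}
Let $k_m$ be the leading term. The term of degree $m+n$ in $\bL^n\bk$ is
$(i\ad_a)^nk_m$, and it vanishes for large $n$. Since $\ad_a$ is self-adjoint,
$\ad_ak_m=0$. Thus $\ord\bL\bk\le\ord\bk$. As $\bL\bk$ is admissible, we may
iterate.
\end{proof}

\begin{lem}\label{l:lift}
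Over $\Omega$ there is a formal series $J=1+J_{-1}+J_{-2}+\cdots$, where $J_{-n}$
is a differential operator of degree $-n$ from $\cC$ to $\cC^\perp$, with the
following property. The admissible symbols supported in $\Omega$ are exactly the
symbols $J\bc$, where $\bc$ is a $\cC$-valued complete symbol supported in
$\Omega$. In particular, such a symbol $\bk$ is determined by $\Theta\bk=\bc$.
\end{lem}

\begin{proof}
We construct $J^{(n)}=1+J_{-1}+\dots+J_{-n}$ so that $\bL^jJ^{(n)}$ has no terms
of positive degree for $j\le n+1$. For $n=0$ this holds because $\ad_a$ vanishes
on $\cC$. Given $J^{(n)}$, let $N$ be the term of degree zero in
$\bL^{n+1}J^{(n)}$, and put
\[
J_{-n-1}=-(i\ad_a)^{-n-1}(1-\Theta)N,
\]
the inverse being taken on $\cC^\perp$. For $j\le n+1$ the series $\bL^jJ_{-n-1}$
has no terms of positive degree. The term of degree zero in $\bL^{n+1}J^{(n+1)}$
is $\Theta N$, which $\ad_a$ annihilates. So $\bL^{n+2}J^{(n+1)}$ has no terms of
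positive degree, and the induction continues.

The series $\bL^n(J-J^{(n)})$ has only terms of negative degree. Hence
$\ord\bL^nJ\bc\le\ord\bc$ for all $n$, and $J\bc$ is admissible. Conversely, let
$\bk$ be admissible and supported in $\Omega$. Then $\bk-J\Theta\bk$ is admissible
and takes values in $\cC^\perp$, so it vanishes by Lemma~\ref{l:leading}.
\end{proof}

\section{The transverse transport equation}\label{s:transport}
Define an operator on sections of $\cC$ over $\Omega$ by $\nabla k=\Theta L_0k$.
If $K$ has the principal symbol $k$ and $\ad_ak=0$, then $\nabla k$ is the
projection to $\cC$ of the principal symbol of $i[P,K]$; the lower order terms of
$K$ contribute only to the range of $\ad_a$. So $\nabla$ can be computed in any
chart, and \eqref{e:compose} gives
\begin{multline}\label{e:nabla}
\nabla k=\Theta\Bigl(\partial_\xi p_1\cdot\partial_xk
+\partial_{x'}\cdot\bigl(k\,(\partial_\xi p_1)'\bigr)\\
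+\partial_\eta a\cdot\partial_yk-\partial_\eta k\cdot\partial_ya'
+i(p_0k-kp_0')\Bigr).
\end{multline}
Multiplying by powers of a norm on $N^*\cF$, we identify homogeneous sections
with sections over $\Sigma$. In each degree, $\nabla$ becomes a first order
differential operator on $\Omega$.

\begin{lem}\label{l:hyperbolic}
The operator $\partial_t-\nabla$ is symmetric hyperbolic, with propagation speed
bounded by a constant $c>0$ on all of $\Omega$. That is, for real
$f\in C^\infty(\Omega)$, the endomorphism $[\nabla,f]$ of $\cC$ is self-adjoint
and has norm at most $c|df|$.
\end{lem}

\begin{proof}
Differentiating $ak=ka'$ and applying $\Theta$, we get
\begin{equation}\label{e:exchange}
\Theta(\partial a\cdot k)=\Theta(k\cdot\partial a')
\end{equation}
for every section $k$ of $\cC$ and every coordinate derivative $\partial$ on
$G_{\cF_N}$. In particular, $\Theta(\partial_xa\cdot k)=0$ and
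$\Theta(k\cdot\partial_{x'}a')=0$. Near a given point, write
$f=F\circ(r_N,s_N)$, where $F$ is a real function on $S^*M\times S^*M$ with
$|dF|=|df|$ at that point. Then $f_y=F_y+F_{y'}$ and $f_\eta=F_\eta+F_{\eta'}$.
From \eqref{e:nabla} and \eqref{e:exchange} we obtain
\[
[\nabla,f]k=\Theta\bigl(\{p_1,F\}\,k+k\,\{p_1,F\}'\bigr),
\]
where the Poisson brackets are taken in the first and in the second variable of
$F$, respectively. Both brackets are Hermitian matrices. They do not depend on
the coordinates, and we may compute them in a fixed finite set of trivializations
of $E$. By compactness of $S^*M$, their norms are bounded by a fixed multiple of
$|dF|$.
\end{proof}

For a compact set $C\subset\Omega$, let $C_\tau$ be the set of points of $\Sigma$
at distance at most $c\tau$ from $C$. Put
\[
T(C)=\sup\{\tau: C_\tau\text{ is a compact subset of }\Omega\}>0.
\]
We use the standard theory of symmetric hyperbolic systems
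\cite{Chernoff}, \cite[Chapter IV]{Taylor}. If $k(0)$ is supported in $C$ and
$g(t)$ in $C_{|t|}$, then the equation $\partial_tk=\nabla k+g$ has a smooth
solution for $|t|<T(C)$, supported in $C_{|t|}$. It is unique among solutions
with compact support in $\Omega$, locally uniformly in $t$.

By a \emph{formal solution} on an open interval $I\ni0$ we mean a smooth family
of complete symbols $\bk(t)=k_m(t)+k_{m-1}(t)+\cdots$ such that
$\partial_t\bk=\bL\bk$.

\begin{proposition}\label{p:formal}
{\rm(1)} If $\bk(t)$ is a formal solution, then each $\bk(t)$ is admissible,
$\ad_ak_m(t)=0$, and $\partial_tk_m=\nabla k_m$ over $\Omega$.

{\rm(2)} Every admissible symbol with support $C\subset\Omega$ is the initial
value of a formal solution on $|t|<T(C)$, supported in $C_{|t|}$.
\end{proposition}

\begin{proof}
(1) The symbol $\bL^n\bk=\partial_t^n\bk$ has order at most $m$. The terms of
degrees $m+1$ and $m$ in the equation are $\ad_ak_m=0$ and
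$\partial_tk_m=L_0k_m+i\ad_ak_{m-1}$. Apply $\Theta$ to the latter.

(2) Write the given symbol as $J\bc(0)$. Since $\Theta\ad_a=0$, we have
$\Theta\bL J=\nabla+\nabla_{-1}+\nabla_{-2}+\cdots$ with differential operators
$\nabla_{-j}$ of degree $-j$. The equation $\partial_t\bc=\Theta\bL J\bc$ is thus
the triangular system
\[
\partial_tc_{m-j}=\nabla c_{m-j}+\sum_{l<j}\nabla_{l-j}\,c_{m-l},\qquad j\ge0.
\]
We solve it successively for $|t|<T(C)$, with supports in $C_{|t|}$, and put
$\bk(t)=J\bc(t)$. The symbol $\partial_t\bk-\bL\bk=J\partial_t\bc-\bL J\bc$ is
admissible and is annihilated by $\Theta$. It vanishes by Lemma~\ref{l:lift}.
\end{proof}

Suppose now that $a=\lambda$ is scalar and holonomy invariant. Then $\ad_a=0$,
$\Omega=\Sigma$, $\Theta=1$, and all symbols are admissible. Let
\[
b_j=\partial_{\xi_j}p_1|_{\xi=0},\qquad
p_{sub}=\Bigl(p_0-\frac1{2i}(\partial_x\cdot\partial_\xi
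+\partial_y\cdot\partial_\eta)p_1\Bigr)\Big|_{\xi=0},
\]
and consider the leafwise differential operator with parameters $(y,\eta)$
\begin{equation}\label{e:B}
\mathsf B=\frac12\sum_{j=1}^p\bigl(b_jD_{x_j}+D_{x_j}b_j\bigr)+p_{sub}.
\end{equation}
If we regard $k$ as the kernel of an integral operator in $(x,x')$, then
\eqref{e:nabla} reads
\begin{equation}\label{e:scalar}
\nabla k=\partial_\eta\lambda\cdot\partial_yk-\partial_y\lambda\cdot\partial_\eta k
+i(\mathsf B\circ k-k\circ\mathsf B).
\end{equation}
If the matrices $b_j$ are scalar, this is a covariant derivative along a vector
field, as in \cite{K07}. In general it is not.

We next give a condition under which all admissible symbols evolve for all
times. Assume that $a$ is positive definite. A \emph{band} is a smooth holonomy
invariant function $\lambda$ on a connected component of $\NF$ that is an
eigenvalue of $a$ of constant multiplicity. A band is homogeneous of degree one
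and is separated from the other eigenvalues. Distinct bands never meet, so there
are finitely many of them. The condition is:
\begin{itemize}
\item[(B)] on a dense subset of $\Sigma$, every common eigenvalue of $a$ and $a'$
is the value of a band.
\end{itemize}

\begin{rem}\label{r:B}
Condition (B) holds in each of the following cases.

(i) The eigenvalues of $a$ have locally constant multiplicities and are holonomy
invariant.

(ii) The eigenvalues have locally constant multiplicities, and they and $(M,\cF)$
are real analytic. Indeed, the set where
$\lambda_i(x,y,\eta)=\lambda_j(x',y,\eta)$ is closed. If it has an interior point,
then $\lambda_i$ is independent of $x$ on an open set, and so is a band.

(iii) The matrices $a$ and $a'$ have no common eigenvalue on a dense set. In this
case $0$ is the only admissible symbol, by Lemma~\ref{l:leading}.
\end{rem}

\begin{proposition}\label{p:bands}
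Assume {\rm(B)}. Then every admissible symbol is the initial value of a formal
solution on $\RR$. Every $k\in S^m$ with $\ad_ak=0$ is the term of degree $m$ of
an admissible symbol of order at most $m$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a band on a component $Z$. In a conic neighbourhood $V$ of $\NF$,
let $\pi$ be the spectral projection of $p_1$ for the group of eigenvalues issuing
from $\lambda$. We set $\pi=0$ near $\NF\setminus Z$. There is a self-adjoint
$\Pi\in\Psi^0$ with the principal symbol $\pi$ near $\NF$ such that $\Pi^2-\Pi$
and $[P,\Pi]$ are negligible.

We recall the construction, working with symbols over $V$. Suppose that
$\Pi^2-\Pi$ has order $-j$ and $[P,\Pi]$ has order $1-j$. For $j=1$ this is true
of any self-adjoint quantization of $\pi$. Replacing $\Pi$ by $3\Pi^2-2\Pi^3$
changes it by a term of order $-j$ and lowers the order of $\Pi^2-\Pi$ to $-2j$.
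Then $[P,\Pi^2-\Pi]$ has order at most $-j$. Hence the symbol $w$ of degree $1-j$
of $[P,\Pi]$ satisfies $\pi w+w\pi=w$, that is, it is off-diagonal with respect to
$\pi$. By the spectral gap there is a unique off-diagonal $v$ with $[p_1,v]=-w$,
and $v$ is Hermitian. Adding a self-adjoint quantization of $v$ to $\Pi$ takes us
from $j$ to $j+1$. We sum the corrections asymptotically and cut off inside $V$.

Let $Q\in\Psi^1$ be self-adjoint, with a scalar transverse symbol equal to
$\lambda$ on $Z$ and to $0$ on $\NF\setminus Z$. The operator
\[
P_\lambda=\Pi P\Pi+(1-\Pi)Q(1-\Pi)
\]
has the same transverse symbol as $Q$. By Lemma~\ref{l:complete}, $\Sigma$ is
complete. So Proposition~\ref{p:formal}, applied to $P_\lambda$, gives a formal
solution $\bk(t)$ on $\RR$ with any initial value $\bk$. Both
$\Pi P_\lambda-P\Pi$ and $P_\lambda\Pi-\Pi P$ are negligible. Therefore
$\Pi\bk(t)\Pi$ is a formal solution for $P$, and in particular $\Pi\bk\Pi$ is
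admissible for every $\bk$.

Let $\Pi_j$ and $\pi_j$ correspond to the different bands. For $j\ne l$ the
product $\Pi_j\Pi_l$ is negligible. Indeed, near $\NF$ its leading symbol $v$
would satisfy $v=\pi_jv\pi_l$ and $[p_1,v]=0$, which forces $v=0$. By (B) and
continuity,
\begin{equation}\label{e:blocks}
\ad_ak=0\quad\Longrightarrow\quad k=\sum_j\pi_jk\pi_j'.
\end{equation}
If $\bk$ is admissible, so is $\tilde\bk=\bk-\sum\Pi_j\bk\Pi_j$, and
$\Pi_j\tilde\bk\Pi_j=0$ for all $j$. Lemma~\ref{l:leading} and \eqref{e:blocks}
show that $\tilde\bk$ has no nonzero leading term. Thus $\bk=\sum\Pi_j\bk\Pi_j$,
which proves the first assertion. For the second, take the symbol of
$\sum\Pi_j\Op(k)\Pi_j$ and use \eqref{e:blocks}.
\end{proof}

\section{The operator $\jD$ and the classes of remainders}\label{s:root}
From now on $D\in\Psi^1$ is formally self-adjoint and transversally elliptic, and
$A=D^2+I$. Fix a positive elliptic operator $\Lambda\in\Psi^1$ with a scalar
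principal symbol. Since $[\Lambda^s,D]\Lambda^{-s}$ is bounded, the usual energy
estimate \cite[Chapter IV]{Taylor} shows that $D$ generates a group $e^{itD}$ on
every $H^s$. In particular, $D$ and its powers are essentially self-adjoint on
$C^\infty$. For $s\ge0$ put
\[
\omega(s)=\limsup_{|t|\to\infty}\frac{\log\|e^{itD}\|_{H^s\to H^s}}{|t|},
\qquad s_*=\sup\{s:\omega(s)<1\}.
\]
The numbers $\omega(s)$ are finite, and interpolation with $L^2$ gives
$\omega(\theta s)\le\theta\omega(s)$ for $0\le\theta\le1$. Hence
$0<s_*\le\infty$, and $\omega(s)<1$ for $s<s_*$.

For $s\ge0$, let $\cR^s$ be the Fr\'echet space of bounded operators $R$ such that
$\Lambda^sD^jRD^l\Lambda^s$ extends to a trace class operator on $L^2$ for all
$j,l\ge0$. It is closed under adjoints, and $\bigcap_s\cR^s=\Psi^{-\infty}$. The
largest of these spaces, $\cR^0$, is the class
$\cL^1(\cH^{-\infty},\cH^\infty)$ of remainders in \cite{K05,K07}. Here
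$\cH^\infty$ is the intersection of the domains of the powers of $D$.

\begin{lem}\label{l:group}
For $0\le s<s_*$, the maps $\Phi_t$ form a smooth group on $\cR^s$ with the
continuous generator $i[\jD,\,\cdot\,]$.
\end{lem}

\begin{proof}
Choose $\omega(s)<\beta<1$. Let $f$ be holomorphic and polynomially bounded near
the strip $|\operatorname{Im}z|\le\beta$, and put $g(z)=f(z)(1+z^2)^{-N}$ with $N$
large. Then $\hat g(\tau)=O(e^{-\beta|\tau|})$, so
$g(D)=(2\pi)^{-1}\int\hat g(\tau)e^{i\tau D}d\tau$ is bounded on $H^s$. Since
$f(D)=g(D)A^N$ commutes with $D$, left multiplication by $f(D)$ is continuous on
$\cR^s$. Taking adjoints gives the same for right multiplication. This applies to
$f(z)=(1+z^2)^{n/2}\exp(it\sqrt{1+z^2})$ for every $n$, locally uniformly in $t$,
because $\operatorname{Im}\sqrt{1+z^2}$ is bounded in the strip.
\end{proof}

Choose a negligible $B\in\Psi^1$ that is elliptic wherever $D$ is not, and put
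\[
W=B^*B,\qquad P=(A+W)^{1/2}.
\]
By Seeley's theorem \cite{Seeley}, $P$ is an elliptic operator in $\Psi^1$, and
$P\ge I$. Its transverse principal symbol $a$ is the positive square root of that
of $D^2$. All notions of Sections~\ref{s:admissible} and~\ref{s:transport} now
refer to this $P$.

For $K\in\Psi^{m,-\infty}$ and any $N$, the operators $K-KP^{-2N}A^N$ and
$K-P^{-2N}A^NK$ are smoothing, because $P^{2N}-A^N$ is negligible. This has two
consequences. First, $K$ maps $\cH^\infty$ continuously to $C^\infty$, so
$\Phi_t(K)$ is defined on $\cH^\infty$ for every $m$. Second,
\begin{equation}\label{e:intersection}
\Psi^{m,-\infty}\cap\cR^0=\Psi^{-\infty}.
\end{equation}
Indeed, an element $K$ of the intersection differs by a smoothing operator from
$P^{-2N}(A^NKA^N)P^{-2N}$, which maps $H^{-2N}$ to $H^{2N}$.

\begin{lem}\label{l:root}
If $K(t)$ is a smooth family in $\Psi^{m,-\infty}$, then $(\jD-P)K(t)$ and
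$K(t)(\jD-P)$ are smooth families in $\cR^s$ for $0\le s<s_*$.
\end{lem}

\begin{proof}
By taking adjoints, it suffices to treat the first family. For $\mu\ge0$ put
$\kappa=(1+\mu^2)^{1/2}$ and $R_\mu=(P^2+\mu^2)^{-1}$. As maps between Sobolev
spaces, $\kappa^2R_\mu$ has order $0$ and $R_\mu$ has order $-2$, uniformly in
$\mu$.

We claim that $\kappa^2WR_\mu Y$ has order $2-n$, uniformly in $\mu$, for every
$n\ge0$ and every $Y\in\Psi^0$ whose microsupport misses that of $W$. This is clear
for $n=0$. Assume it for some $n$. Choose $Y_1\in\Psi^0$ with a scalar principal
symbol and with microsupport missing that of $W$, such that $Y_1Y-Y$ is smoothing.
Then
\[
\kappa^2WR_\mu Y_1=WY_1\,\kappa^2R_\mu
+\bigl(\kappa^2WR_\mu[Y_1,P^2]P^{-1}\bigr)PR_\mu .
\]
The first term is uniformly smoothing. The induction hypothesis applies to
$[Y_1,P^2]P^{-1}\in\Psi^0$, so the second term has order $1-n$. This proves the
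claim. Taking $Y$ with $I-Y$ negligible, we see that
$S_\mu(t)=\kappa^2WR_\mu K(t)$ and its $t$-derivatives are bounded in
$\Psi^{-\infty}$, uniformly in $\mu$ and locally uniformly in $t$.

The formula $\sqrt z=\frac2\pi\int_0^\infty z(z+\mu^2)^{-1}d\mu$ and the resolvent
identity give, on $C^\infty$,
\[
(\jD-P)K(t)=-\frac2\pi\int_0^\infty\frac{\mu^2}{\kappa^2}\,
(A+\mu^2)^{-1}S_\mu(t)\,d\mu .
\]
The operator
$(A+\mu^2)^{-1}=(2\kappa)^{-1}\int e^{-\kappa|\tau|}e^{i\tau D}d\tau$ commutes
with $D$. Its norm on $H^s$ is $O(\kappa^{-2})$, since $\omega(s)<1\le\kappa$.
Hence the integral and its $t$-derivatives converge in $\cR^s$.
\end{proof}

\section{Egorov's theorem}\label{s:egorov}
The following definition is the conclusion of \cite[Theorem 6.1]{K07}, with smooth
dependence of $K(t)$ on $t$ made explicit.

\begin{defn}
An operator $K\in\Psi^{m,-\infty}$ has the \emph{Egorov property} on an open
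interval $I\ni0$ if there is a smooth family $K(t)\in\Psi^{m,-\infty}$, $t\in I$,
such that $\Phi_t(K)-K(t)$ is a smooth family in $\cR^0$.
\end{defn}

By \eqref{e:intersection}, $K(t)$ is unique modulo smoothing operators. We denote
its principal symbol by $k_t$. Let $\bar\Psi^{0,-\infty}$ be the closure of
$\Psi^{0,-\infty}$ in the operator norm. Our main result is the following theorem.

\begin{thm}\label{t:main}
Let $D\in\Psi^1(M,E)$ be a formally self-adjoint, transversally elliptic operator
on a closed connected foliated manifold. The following conditions are equivalent.
\begin{itemize}
\item[(a)] The transverse principal symbol of $D^2$ is scalar and holonomy
invariant.
\item[(b)] For every $m$, every $K\in\Psi^{m,-\infty}$ has the Egorov property on
$\RR$.
\item[(c)] For every $K\in\Psi^{0,-\infty}$ there are uncountably many $t$ such
that $\Phi_t(K)\in\bar\Psi^{0,-\infty}$.
\end{itemize}
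If they hold, then $k_t$ is the unique compactly supported solution of the Cauchy
problem
\[
\partial_tk_t=\nabla k_t,\qquad k_0=\sigma(K).
\]
Here $\nabla$ is given by \eqref{e:B} and \eqref{e:scalar}, with
\begin{equation}\label{e:coefficients}
\lambda=\sqrt{d_2}\,\big|_{\xi=0},\qquad
b_j=\frac{\partial_{\xi_j}d_2}{2\lambda}\Big|_{\xi=0},\qquad
p_{sub}=\frac{d_{sub}}{2\lambda}\Big|_{\xi=0},
\end{equation}
where $d_2$ and $d_{sub}$ are the principal and subprincipal symbols of $D^2$.
\end{thm}

When (a) fails, some operators may still have the Egorov property. To describe
them, write $\ad_{D^2}K=[D^2,K]$ and consider the condition
\begin{equation}\label{e:condition}
\ad_{D^2}^{\,n}K\in\Psi^{m+n,-\infty}\quad\text{for all }n\ge1.
\end{equation}

\begin{thm}\label{t:individual}
Let $G$ be Hausdorff, let $D\in\Psi^1(M,E)$ be any formally self-adjoint,
transversally elliptic operator, and let $K\in\Psi^{m,-\infty}$.

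{\rm(1)} If $K$ has the Egorov property on some interval, then it satisfies
\eqref{e:condition}. Moreover, $\ad_ak_t=0$, and $\partial_tk_t=\nabla k_t$ over
$\Omega$.

{\rm(2)} If $K$ satisfies \eqref{e:condition} and $\WF(K)$ lies in the open dense
set $\Omega$, then $K$ has the Egorov property for $|t|<T(\WF(K))$. Every
$k\in S^m$ supported in $\Omega$ with $\ad_ak=0$ is the principal symbol of such an
operator.

{\rm(3)} Under condition {\rm(B)}, $K$ has the Egorov property on $\RR$ if and
only if it satisfies \eqref{e:condition}. Every $k\in S^m$ with $\ad_ak=0$ is the
principal symbol of such an operator.
\end{thm}

\begin{thm}\label{t:remainder}
Let $G$ be Hausdorff, as is automatic under {\rm(a)}. If $K$ has the Egorov
property, then $\Phi_t(K)-K(t)$ is a smooth family in $\cR^s$ for every $s$ with
$0\le s<s_*$. In particular, if $s_*=\infty$, then
$\Phi_t(K)\in\Psi^{m,-\infty}$.
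\end{thm}

We have $s_*=\infty$, for example, when $D$ commutes with a positive elliptic
operator of positive order. The proofs rest on the following reduction.

\begin{proposition}\label{p:reduction}
Let $G$ be Hausdorff, let $K\in\Psi^{m,-\infty}$, and let $K(t)$ be a smooth family
in $\Psi^{m,-\infty}$, with complete symbols $\bk$ and $\bk(t)$. The following
conditions are equivalent:
\begin{itemize}
\item[(i)] $\bk(t)$ is a formal solution and $\bk(0)=\bk$;
\item[(ii)] $\Phi_t(K)-K(t)$ is a smooth family in $\cR^s$ for all $0\le s<s_*$;
\item[(iii)] $\Phi_t(K)-K(t)$ is a smooth family in $\cR^0$.
\end{itemize}
\end{proposition}

\begin{proof}
On $\cH^\infty$ consider the operators
\[
F_P(t)=\partial_tK(t)-i[P,K(t)],\qquad F_D(t)=\partial_tK(t)-i[\jD,K(t)].
\]
By Lemma~\ref{l:root}, $F_D-F_P$ is a smooth family in $\cR^s$. Assume (i). Then
$F_P$ is a smooth family of smoothing operators, and $K-K(0)$ is smoothing.
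Differentiating $\Phi_{-t}(K(t))$ and integrating again, we get
\[
\Phi_t(K)-K(t)=\Phi_t\bigl(K-K(0)\bigr)-\int_0^t\Phi_{t-\tau}(F_D(\tau))\,d\tau .
\]
So (ii) follows from Lemma~\ref{l:group}. Clearly (ii) implies (iii).

Assume (iii), and put $R(t)=\Phi_t(K)-K(t)$. Then
$F_D=i[\jD,R]-\partial_tR\in\cR^0$, and hence
$F_P\in\cR^0\cap\Psi^{m+1,-\infty}$. By \eqref{e:intersection}, both $F_P(t)$ and
$K-K(0)=R(0)$ are smoothing. This is (i).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:individual} and \ref{t:remainder}]
Theorem~\ref{t:remainder} is the implication (iii)$\Rightarrow$(ii).

Next we show that \eqref{e:condition} is equivalent to the admissibility of $\bk$.
The map $N(K)=PK+KP$ commutes with $\ad_P$. It raises the order of a complete
symbol by exactly one, since $k\mapsto ak+ka'$ is positive definite. As $P^2-A$ is
negligible, $\ad_{D^2}^{\,n}K$ equals $N^n\ad_P^nK$ modulo smoothing operators.
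Thus \eqref{e:condition} says that $\ord\bL^n\bk\le m$ for all $n$. By
Lemma~\ref{l:leading}, this is admissibility.

By Proposition~\ref{p:reduction} and Borel summation, $K$ has the Egorov property
on $I$ if and only if $\bk$ is the initial value of a formal solution on $I$.
Parts (1) and (2) of Theorem~\ref{t:individual} now follow from
Proposition~\ref{p:formal}, where for the last assertion of (2) we take the
complete symbol $Jk$. Part (3) follows from (1) and Proposition~\ref{p:bands}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a)$\Rightarrow$(b). By Lemma~\ref{l:complete}, $G$ is Hausdorff and $\Sigma$ is
complete. Since $\ad_a=0$, all symbols are admissible, $\Omega=\Sigma$, and
$T(C)=\infty$ for every compact $C$. Propositions~\ref{p:formal}
and~\ref{p:reduction} give (b) and the equation for $k_t$.

To check \eqref{e:coefficients}, note that near $\NF$ we have $d_2=p_1^2$. At
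$\xi=0$ we also have
\[
d_{sub}=p_1p_{sub}+p_{sub}p_1+\frac1{2i}\{p_1,p_1\}.
\]
There $p_1=\lambda$ is scalar, $\partial_xp_1=0$, and $\partial_yp_1$,
$\partial_\eta p_1$ are scalar. So $\{p_1,p_1\}=0$, and \eqref{e:coefficients}
follows.

(b)$\Rightarrow$(c). Operators in $\cR^0$ are compact, so they are norm limits of
smoothing operators.

(c)$\Rightarrow$(a). Here $G$ need not be Hausdorff. Suppose that (a) fails. Then
there are a foliated chart, a covector $\eta\ne0$ and a matrix function
$k(x,x',y)\in C_c^\infty$ such that
\[
a(x,y,\eta)k(x,x',y)\not\equiv k(x,x',y)a(x',y,\eta).
\]
We fix this $\eta$ and regard $a=a(\cdot,\cdot,\eta)$ as a multiplication operator.
The operator $Ku(x,y)=\int k(x,x',y)u(x',y)\,dx'$ lies in $\Psi^{0,-\infty}$ and
does not commute with $a$. Hence there are $\tau>0$ and a smooth $u$ supported in
the chart, with $\|u\|=1$, such that
\[
2\varepsilon:=\|e^{i\tau a}Ke^{-i\tau a}u-Ku\|>0 .
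\]

For $v\in C_c^\infty$ in the chart, put $v_h=e^{iy\eta/h}v$. Then $Kv_h=(Kv)_h$, and
$h^2Av_h=(a^2v)_h+O(h)$ in $L^2$ as $h\to0^+$. Applying the second relation to
$(a^2-z)^{-1}v$ with $z\notin\RR$, we see that
\begin{equation}\label{e:packet}
f(h^2A)v_h=(f(a^2)v)_h+o(1)
\end{equation}
holds for $f(\zeta)=(\zeta-z)^{-1}$. By the Stone--Weierstrass theorem it holds for
all $f\in C_0(\RR)$. Take $\chi\in C_c^\infty(\RR)$ with $\chi(a^2)v=v$. Then
$v_h=\chi(h^2A)v_h+o(1)$, so \eqref{e:packet} holds for all bounded continuous $f$.
With $f(\zeta)=\exp(\pm i\tau|\zeta|^{1/2})$ we obtain
\[
\Phi_{\tau h}(K)u_h=(e^{i\tau a}Ke^{-i\tau a}u)_h+o(1).
\]
So there is a $t_0>0$ such that $\|\Phi_t(K)-K\|\ge\varepsilon$ for $0<t\le t_0$.
By unitarity,
\begin{equation}\label{e:discrete}
\|\Phi_t(K)-\Phi_{t'}(K)\|\ge\varepsilon\qquad\text{for }0<|t-t'|\le t_0 .
\end{equation}

On the other hand, $\bar\Psi^{0,-\infty}$ is separable. Indeed, $G$ is covered by
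countably many charts. Modulo compact operators, every element of
$\Psi^{0,-\infty}$ is a finite sum of quantizations of homogeneous symbols with
compact support in these charts. The norm of such a quantization is bounded by
finitely many derivatives of the symbol, and the compact operators form a separable
space. By \eqref{e:discrete}, a separable set contains $\Phi_t(K)$ for at most
countably many $t$. Thus (c) fails.
\end{proof}

\section{Transverse Dirac operators and other examples}\label{s:examples}
The first example shows what is gained in Theorem~\ref{t:main}. The others show
that the results of Section~\ref{s:egorov} are sharp. We denote the Pauli matrices
by $\sigma_1,\sigma_2$.

\begin{ex}[Leafwise perturbations]
Let $D_{\mathcal E}$ be a transverse Dirac operator on a Riemannian foliation
\cite[Section 7]{K07}. Let $V$ be any formally self-adjoint first order
differential operator that differentiates only along the leaves. The principal
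symbol of $V$ vanishes on $N^*\cF$, so $D=D_{\mathcal E}+V$ satisfies (a). The
principal symbol of $D^2$ is in general not scalar.

For an explicit case in codimension one, take $M=\TT^2_x\times S^1_y$, foliated by
the tori, and $E=M\times\CC^2$. Let
\[
D=D_y+V,\qquad V=\sigma_1D_{x_1}+\sigma_2D_{x_2}.
\]
The symbol of $D^2$ has the eigenvalues $(\eta\pm|\xi|)^2$, which cross along
$N^*\cF$. So neither \cite{K07} nor the theory for constant multiplicities applies.
Here $\lambda=|\eta|$ and $\mathsf B=\operatorname{sgn}(\eta)V$, and
Theorem~\ref{t:main} gives
\[
k_t(y,\eta)=e^{\pm itV}\circ k_0(y\pm t,\eta)\circ e^{\mp itV},\qquad \pm\eta>0 .
\]
The symbol propagates by the Dirac equation on the leaves, and not along any flow.
\end{ex}

\begin{ex}[Countably many times do not suffice]
Let $\RR^2/\ZZ^2$, with coordinates $(x,y)$, be foliated by the orbits of
$\partial_x+\theta\partial_y$, where $\theta$ is irrational. The operator
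$D=\diag(D_y,2D_y)$ is transversally elliptic and violates (a). For $n=1,2$ we can
write
\[
e^{it\langle nD_y\rangle}=e^{intD_y}f_+(D_y)+e^{-intD_y}f_-(D_y)
\]
with classical symbols $f_\pm$ of order zero. Multiplication by $f_\pm(D_y)$ on
either side preserves $\Psi^{m,-\infty}$. For $t\in\ZZ+\theta\ZZ$, so does
multiplication by $e^{\pm intD_y}$, which is then a translation along the leaves.
Hence $\Phi_t$ preserves $\Psi^{m,-\infty}$ for a dense countable set of times. So
in (c) one cannot replace an uncountable set of times by a dense one.
\end{ex}

\begin{ex}[The commutator condition is not always sufficient]\label{x:crossing}
Let $M=S^1$ be foliated by points. Let $\rho\ge1$ be a smooth function equal to $1$
exactly on a proper closed arc $[y_0,y_1]$. Let $f$ be a smooth function that is
positive on $(y_0,y_1)$ and zero elsewhere. Put
\[
D=\begin{pmatrix}D_y&0\\0&\rho^{1/2}D_y\rho^{1/2}\end{pmatrix},\qquad
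K=\begin{pmatrix}0&f\\0&0\end{pmatrix}.
\]
The function $\rho-1$ vanishes to infinite order on the support of $f$. Hence the
only nonzero entry of $\ad^{\,n}_{D^2}K$ is $\ad^{\,n}_{D_y^2}f$, which has order
$n$. So \eqref{e:condition} holds.

Suppose that $K$ has the Egorov property on some interval. Let $g(t,y)$ be the
upper right entry of $k_t$ for $\eta>0$. By Theorem~\ref{t:individual}(1), $g=0$
outside the arc, and $\partial_tg=\partial_yg$ inside it. For small $t>0$ this gives
$g(t,y)=f(y+t)$ just to the right of $y_0$, and $g(t,y)=0$ just to the left. Since
$f(y_0+t)>0$, this contradicts continuity. Thus the hypothesis
$\WF(K)\subset\Omega$ cannot be dropped from Theorem~\ref{t:individual}(2).
\end{ex}

\begin{ex}[The threshold $s_*$ is sharp]\label{x:anosov}
Let $\Gamma\in SL(2,\ZZ)$ have the eigenvalues $e^{\pm\ell}$ with $\ell>0$. Let $M$
be the quotient of $\TT^2\times\RR$ by the identification
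$(x,y+1)\sim(\Gamma x,y)$, foliated by the tori. The operator $D=D_y$ on functions
satisfies (a). The group $e^{itD}$ is induced by the suspension flow, which is
linear on the tori, with differential of norm $O(e^{\ell|t|})$. So
$\omega(s)\le\ell s$ for integer $s$, and for all $s\ge0$ by interpolation. Hence
$s_*\ge1/\ell$.

Fix $n_0\in\ZZ^2\setminus0$ and put $n_j=(\Gamma^{\mathsf T})^jn_0$, so that
$|n_j|\asymp e^{\ell|j|}$. The formula
\[
Uf(x,y)=\sum_{j\in\ZZ}f(y-j)\,e^{2\pi i\langle n_j,x\rangle}
\]
defines an isometry $L^2(\RR)\to L^2(M)$ that intertwines the groups generated by
$D_y$ and $D$. If $Uf\in H^s$, then $e^{s\ell|y|}f\in L^2(\RR)$, and $\hat f$ is
holomorphic in the strip $|\operatorname{Im}\eta|<s\ell$.

Take $0\ne f\in C_c^\infty(\RR)$. Then $u=Uf$ is smooth, and $e^{it\jD}u=Uf_t$ with
\[
\hat f_t(\eta)=e^{it\sqrt{1+\eta^2}}\hat f(\eta).
\]
The function $\hat f$ is entire, and for $t\ne0$ the exponential factor has a branch
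point at $\eta=i$. Therefore $e^{it\jD}u\notin H^s$ for $t\ne0$ and $s>1/\ell$.

Let $K=\langle\,\cdot\,,u\rangle u$, which is a smoothing operator. The range of
$\Phi_t(K)$ is spanned by $e^{it\jD}u$, while every operator in
$\Psi^{m,-\infty}+\cR^s$ maps $C^\infty$ to $H^s$. Hence
\[
\Phi_t(K)\notin\Psi^{m,-\infty}+\cR^s\qquad
\text{for all }m,\quad t\ne0,\quad s>1/\ell .
\]
Together with Theorem~\ref{t:remainder}, this shows that $s_*=1/\ell$ and that the
conclusion of that theorem fails for every $s>s_*$. Since $\ell$ can be arbitrarily
large, no fixed $s>0$ works for all $D$.

The same failure occurs in even codimension, the setting of the Dirac operators of
\cite{K07}. On $M\times S^1_z$, foliated by the same tori, the operator
$\sigma_1D_y+\sigma_2D_z$ is a transverse Dirac operator. Its square acts as $D_y^2$
on sections independent of $z$, so $\Phi_t$ does not preserve $\Psi^{m,-\infty}$ for
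any $t\ne0$.
\end{ex}

\end{document}
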